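\documentclass{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{bm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\makeatletter
\def\ps@pprintTitle{%
  \let\@oddhead\@empty
  \let\@evenhead\@empty
  \def\@oddfoot{\reset@font\hfil\thepage\hfil}
  \let\@evenfoot\@oddfoot
}
\makeatother

\title{Spreads and Hexagons as Smallest Regular Sets of Lines: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Plane spreads and split Cayley hexagons give regular sets of lines in
 polar spaces of rank $3$. They belong to the same eigenspace, and
 Ihringer and Rodgers described all regular sets of minimal size for it.
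 Their proof relies on the classification of flat embeddings of generalized
 hexagons. We give a short elementary proof which needs no embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

A subset of an association scheme is called \textit{regular} if its
characteristic vector is the sum of a constant vector and a vector from one
common eigenspace. Ihringer and Rodgers~\cite{IR} studied such sets for the
lines of a finite classical polar space of rank $3$. Their main classification
result, \cite[Proposition~3.15]{IR}, concerns the smallest regular sets for the
eigenspace $V_{20}$. Such a set splits into the lines of a partial plane spread
and a geometry of order $(q,q)$ without short circuits. If the second part is
nonempty and as small as possible, then it is a split Cayley hexagon.

The proof in~\cite{IR} examines how planes of different types meet, excludes
triangles, quadrangles and pentagons one at a time, and then applies the
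classification of flat embeddings of generalized hexagons by Thas and
Van Maldeghem~\cite{TVM}. It also quotes the nonexistence of spreads in
$O^+(6,q)$ and $U(6,q)$. There are other ways to recognize the hexagon. For
$O(7,q)$ one can use a theorem of Cuypers and Steinbach~\cite{CS}, which
Bamberg and Durante~\cite{BD} reproved for this space with a model on the
Hermitian surface. The argument closest to ours is due to Cameron and
Kantor~\cite[(3.2) and Appendix]{CK}, see also~\cite{Kantor}. They show that the
embedded hexagon is unique, and that $q$ is even in the symplectic case.
For uniqueness they consider the points at which two hexagons agree, and they
study this set by means of two distinguished planes and a subhexagon.

Here we prove the whole classification, including the recognition of the
hexagon, see Theorem~\ref{thm:main}. Besides basic facts on polar spaces, we
use one eigenvalue of the scheme and the existence of the split Cayley hexagon.
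There are three simplifications. First, one counting identity gives the lower
bound for the second part and also excludes equality in $U(7,q)$ and
$O^-(8,q)$, before any hexagon has been identified. Second, we keep the set of
agreement of Cameron and Kantor, but show directly that agreement passes from
one pair of adjacent points to the next, so no subhexagons are needed. Third,
the same lemma, applied to one diagonal matrix, excludes $\Sp(6,q)$ for $q$ odd.

\section{Preliminaries}\label{sec:prelim}

Let $\cP$ be one of the polar spaces $O^+(6,q)$, $U(6,q)$, $O(7,q)$,
$\Sp(6,q)$, $U(7,q)$, $O^-(8,q)$, with parameter
$e = 0, \frac12, 1, 1, \frac32, 2$, respectively. The underlying field has $q$
elements. \textit{Points}, \textit{lines} and \textit{planes} are always those
of $\cP$. Put $\vartheta = q^2+q+1$. Then $\cP$ has
\[
 v = (q^{e+2}+1)\vartheta
\]
points, $n = (q^{e+1}+1)v$ lines, and $(q^e+1)(q^{e+1}+1)(q^{e+2}+1)$ planes.
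A point is on $(q+1)(q^{e+1}+1)$ lines and a line is in $q^e+1$ planes,
cf.~\cite[\S9.4]{BCN}. A \textit{spread} is a partition of the points into planes.

Two points, possibly equal, are \textit{collinear} if they are perpendicular.
We write $xy$ for the line through distinct collinear points $x$ and $y$.
Pairwise collinear points lie in a common plane. For a point $x$, the
hyperplane $x^\perp$ meets every line, and it meets every plane not on $x$ in a line.

Let $A$ be the adjacency matrix of the graph on lines in which two lines are
joined if they meet, but lie in no common plane. This is the relation $R_{11}$
of~\cite{IR}, and its valency is $q^{e+2}(q+1)$. All we need to know about the
eigenspace $V_{20}$ is that it is orthogonal to the all-ones vector $\bm{j}$
and that $A$ acts on it as $-q(q+1)$, see~\cite{Eisfeld,Vanhove}.
We write $\chi_Y$ for the characteristic vector of a set of lines $Y$.

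Adapting a term from~\cite{TVM}, we call $Y$ \textit{flat} if for every point
$x$ of $\cP$ there is a plane $\pi(x)$ on $x$ such that the lines of $Y$
through $x$ are precisely the $q+1$ lines of $\pi(x)$ through $x$.
The following is the usual proof of the ratio bound, cf.~\cite[\S5]{IR}.

\begin{Lemma}\label{lem:flat}
 Let $Y$ be a nonempty set of lines with $\chi_Y \in \<\bm{j}\> + V_{20}$.
 Then $|Y| \geq v$. If $|Y| = v$, then $Y$ is flat.
\end{Lemma}
\begin{proof}
 As $\chi_Y - \frac{|Y|}{n}\bm{j} \in V_{20}$, we have
 \begin{align*}
  0 \leq \chi_Y^T A \chi_Y
  &= q^{e+2}(q+1)\frac{|Y|^2}{n} - q(q+1)\left(|Y| - \frac{|Y|^2}{n}\right)\\
  &= q(q+1)\,|Y|\left(\frac{|Y|}{v} - 1\right).
 \end{align*}
 Hence, $|Y| \geq v$. If $|Y| = v$, then the lines of $Y$ through a point are
 pairwise coplanar. So they lie in one plane, and there are at most $q+1$ of
 them. Their average number is $(q+1)|Y|/v = q+1$, so $Y$ is flat.
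\end{proof}

\section{Flat Sets of Lines}

In this section $Y$ is flat. Call two distinct points \textit{adjacent} if they
are on a line of $Y$, and let $\Gamma$ be the resulting graph. Then $\pi(x)$
consists of $x$ and its neighbors. In particular, $y \in \pi(x)$ if and only if
$x \in \pi(y)$. Two points $x,y$ have distance at most $2$ in $\Gamma$ precisely
when $\pi(x)$ and $\pi(y)$ share a point $z$. In this case $x$ and $y$ are
collinear, as both lie in $\pi(z)$.

\subsection{Planes and Point-Pencils}

Call a plane \textit{full} if all its lines are in $Y$. A full plane equals
$\pi(z)$ for each of its points $z$, so it is a connected component of $\Gamma$.
As in~\cite{IR}, let $Y_1$ be the set of lines in full planes and put
$Y_2 = Y \setminus Y_1$. Let $X$ be the set of points in no full plane.
Then $X$ is the union of the remaining components. So each line of $Y_2$ has
its $q+1$ points in $X$ and each point of $X$ is on $q+1$ lines of $Y_2$,
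that is, $(X,Y_2)$ is a \textit{geometry of order $(q,q)$}.
Hence, $|X| = |Y_2|$.

\begin{Lemma}\label{lem:planes}
 The following holds.
 \begin{enumerate}[(a)]
  \item If $\pi(x) = \pi(y)$ for distinct points $x,y$, then this plane is full.
  \item A plane with at least two lines of $Y$ is full, or it is $\pi(x)$ for
        some $x \in X$ and its lines in $Y$ are the $q+1$ lines through $x$.
  \item There are no triangles, quadrangles or pentagons in $Y_2$.
 \end{enumerate}
\end{Lemma}
\begin{proof}
 For (a): Call the plane $\Pi$. A point $z \in \Pi \setminus xy$ is adjacent to
 $x$ and $y$, so $\pi(z) = \Pi$. Every line of $\Pi$ contains $x$ or such a
 point $z$, so it is in $Y$.

 For (b): The two lines meet in a point $x$, so the plane is $\pi(x)$.
 If it is not full, then $x \in X$. If it contains a line of $Y$ which misses
 $x$, then it equals $\pi(y)$ for each point $y$ of that line, and (a) applies.

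 For (c): Any two vertices of such a polygon have distance at most $2$.
 So the vertices are pairwise collinear and lie in a plane. This plane
 contains two lines of $Y_2$ through each vertex $x$, so it equals $\pi(x)$
 for all of them. By (a) it is full, a contradiction.
\end{proof}

\subsection{A Counting Identity}

Identity~\eqref{eq:tight} below is the standard intersection property of a
tight set, cf.~\cite{BKLP}.

\begin{Lemma}\label{lem:count}
 Suppose that $X$ is nonempty. Then $|X| \geq (q^3+1)\vartheta$.
 In case of equality, $X$ contains all points, $e=1$, and any two collinear
 points have distance at most $2$ in $\Gamma$.
\end{Lemma}
\begin{proof}
 The planes $\pi(x)$ with $x \in X$ lie in $X$ and cover each point of $X$
 exactly $\vartheta$ times. Let $p$ be any point. A plane has $q+1+q^2$ points
 in $p^\perp$ if it contains $p$, and $q+1$ otherwise. Summing over $x \in X$
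 and dividing by $\vartheta$, we obtain
 \begin{equation}\label{eq:tight}
  |p^\perp \cap X| = (q+1)\frac{|X|}{\vartheta} +
  \begin{cases}
   q^2 & \text{if } p \in X,\\
   0   & \text{if } p \notin X.
  \end{cases}
 \end{equation}
 Let $p \in X$. As $Y_2$ has no triangles or quadrangles, there are
 \[
  1 + q(q+1) + q^3(q+1) = (q+1)(q^3+1) + q^2
 \]
 points at distance at most $2$ from $p$. All of them are in $p^\perp \cap X$,
 so~\eqref{eq:tight} gives the bound.

 Suppose that equality holds. Then any two collinear points of $X$ have distance
 at most $2$, so their line lies in some plane $\pi(z) \subseteq X$.
 Assume that there is a point $p \notin X$. Then each line through $p$ has at
 most one point in $X$, and the $q+1$ lines through $p$ in the full plane
 $\pi(p)$ have none. Now~\eqref{eq:tight} gives
 \[
  (q+1)(q^3+1) = |p^\perp \cap X| \leq (q+1)q^{e+1},
 \]
 which contradicts $e \leq 2$. Hence, $|X| = v$, and so $e=1$.
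\end{proof}

\subsection{Spreads}

The next fact is well known. In rank $3$ it follows from counting planes.

\begin{Lemma}\label{lem:spread}
 If $Y = Y_1$, then precisely $(q^{e+2}+1)(q^{2e+1}-q^{e+2})$ planes contain no
 line of $Y$. In particular, $e \geq 1$.
\end{Lemma}
\begin{proof}
 The full planes form a spread, so there are $q^{e+2}+1$ of them. Each shares a
 line with $1+\vartheta q^e$ planes, itself included. No plane shares a line
 with two full planes, since two lines of a plane meet. It remains to note that
 \[
  (q^e+1)(q^{e+1}+1) - (1+\vartheta q^e) = q^{2e+1} - q^{e+2}. \qedhere
 \]
\end{proof}

\subsection{Generalized Hexagons}

Now let $e=1$, so $\cP$ is $O(7,q)$ or $\Sp(6,q)$. Call a flat set
\textit{hexagonal} if it has no full plane. Then $|X| = v = (q^3+1)\vartheta$,
so Lemmas~\ref{lem:planes}(a) and~\ref{lem:count} show that
\begin{enumerate}
 \item[(H1)] $\pi$ is injective,
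 \item[(H2)] $x$ and $y$ are collinear if and only if $\pi(x)$ meets $\pi(y)$.
\end{enumerate}
The collinearity graph of $\cP$ is connected, so $\Gamma$ is connected by (H2).

Tits~\cite{Tits} constructed the split Cayley hexagon on the set of all points
of $O(7,q)$. Its lines form a flat set without triangles,
see~\cite[\S2.4]{VM}, so they form a hexagonal set. For $q$ even, projection
from the nucleus gives a hexagonal set in $\Sp(6,q)$. These examples and their
projective images are the \textit{natural embeddings} of the hexagon.
We use only their existence.

In the next proof, the set $D$ and the rule~\eqref{eq:rule} are taken from
Cameron and Kantor~\cite[Appendix]{CK}. The argument with good pairs replaces
their subhexagon.

\begin{Lemma}\label{lem:rigid}
 Let $Y$ and $Y'$ be hexagonal sets with maps $\pi$ and $\pi'$. Let $x$ and $c$
 be adjacent for $Y$, and let $y$ be a point collinear with neither.
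 If $\pi$ and $\pi'$ agree at $x$, $c$ and $y$, then $Y = Y'$.
\end{Lemma}
\begin{proof}
 Let $D$ be the set of points at which $\pi$ and $\pi'$ agree. We claim that
 \begin{equation}\label{eq:rule}
  \pi(r) \cap s^\perp \subseteq D
  \qquad \text{for all non-collinear } r,s \in D.
 \end{equation}
 Let $w \in \pi(r) \cap s^\perp$, so $w \neq r$. By (H2), the planes $\pi(r)$
 and $\pi(s)$ are disjoint, so exactly one point $z$ of $\pi(s)$ is collinear
 with both $r$ and $w$. Each of $\pi(w)$ and $\pi'(w)$ contains the line $rw$
 and, by (H2), meets $\pi(s) = \pi'(s)$. Hence, both equal $\<r,w,z\>$.
 This shows~\eqref{eq:rule}.

 \smallskip

 Call a pair of adjacent points of $D$ \textit{good} if some point of $D$ is
 collinear with neither. By assumption, there is a good pair.
 Let $\{x,c\}$ now be any good pair, with $y \in D$ collinear with neither,
 and let $w \in \pi(c) \setminus xc$. We show that $\{c,w\}$ is good.

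 The line $B = \pi(y) \cap x^\perp$ lies in $D$ by~\eqref{eq:rule}.
 A point of $B$ collinear with both $c$ and $w$ would lie in the plane
 $\<x,c,w\> = \pi(c)$, which is disjoint from $\pi(y)$. Hence,
 $B \cap c^\perp$ and $b := B \cap w^\perp$ are two distinct points.
 By~\eqref{eq:rule}, we have $w \in \pi(c) \cap b^\perp \subseteq D$.
 A third point of $B$ is collinear with neither $c$ nor $w$, so $\{c,w\}$ is good.

 Repeating this with $w$ in place of $x$ covers the neighbors of $c$ on $xc$.
 So if a point is in a good pair, then so are all its neighbors.
 As $\Gamma$ is connected, $D$ contains all points.
\end{proof}

\begin{Lemma}\label{lem:hexagon}
 Let $Y$ be a hexagonal set. Then $\cP$ is not $\Sp(6,q)$ with $q$ odd,
 and $Y$ is the line set of a naturally embedded split Cayley hexagon.
\end{Lemma}
\begin{proof}
 Take non-collinear points $x,y$ and a point $c \neq x$ of
 $\pi(x) \setminus y^\perp$. Choose a basis $a_1,a_2,a_3$ of $\pi(x)$ with
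 $x = \<a_1\>$, $c = \<a_1+a_2\>$ and $\pi(x) \cap y^\perp = \<a_2,a_3\>$.
 The plane $\pi(y)$ is disjoint from $\pi(x)$, so it has a basis $b_1,b_2,b_3$
 dual to $a_1,a_2,a_3$ with respect to the bilinear form. Then $y = \<b_1\>$.
 The space $U = \<\pi(x),\pi(y)\>^\perp$ is zero for $\Sp(6,q)$, and it is
 spanned by a nonsingular vector for $O(7,q)$.

 The plane $\pi(c)$ contains $xc = \<a_1,a_2\>$ and is perpendicular to it, so
 \[
  \pi(c) = \<a_1,\, a_2,\, \lambda a_3 + \mu b_3 + u\>
 \]
 for some $u \in U$. In the orthogonal case, the quadratic form takes the value
 $-\lambda\mu$ at $u$. So in both cases $\lambda\mu = 0$ would force $u=0$.
 Then $\pi(c)$ would equal $\pi(x)$ or meet $\pi(y)$, contrary to (H1) and (H2).
 Hence, $\lambda\mu \neq 0$. Divide the form by $\lambda\mu$, and replace
 $a_3,b_1,b_2,b_3$ by $\lambda a_3, \lambda\mu b_1, \lambda\mu b_2, \mu b_3$.
 The two bases are still dual, and now
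 \begin{align*}
  x &= \<a_1\>,     & \pi(x) &= \<a_1,a_2,a_3\>,\\
  c &= \<a_1+a_2\>, & \pi(c) &= \<a_1,a_2,a_3+b_3+u\>,\\
  y &= \<b_1\>,     & \pi(y) &= \<b_1,b_2,b_3\>.
 \end{align*}
 In the symplectic case $u=0$. In the orthogonal case $u$ is a seventh basis
 vector, at which the quadratic form has the value $-1$.

 In these coordinates, neither the form nor the six displayed subspaces depend
 on $Y$. So for any two hexagonal sets in $\cP$, the linear map between their
 bases preserves $\cP$, and by Lemma~\ref{lem:rigid} it takes one set to the
 other. This identifies $Y$ with the split Cayley hexagon for $O(7,q)$, and for
 $\Sp(6,q)$ with $q$ even.

 \smallskip

 Finally, suppose that $\cP = \Sp(6,q)$ with $q$ odd. Let $g$ be the isometry
 which negates $a_3,b_3$ and fixes $a_1,a_2,b_1,b_2$. It fixes the six displayed
 subspaces, so $gY = Y$ by Lemma~\ref{lem:rigid}. The point $w = \<a_1+a_3\>$
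 is adjacent to $x$, so
 \[
  \<a_1,a_3\> \subseteq \pi(w) \subseteq \<a_1,a_3\>^\perp
  = \<a_1,a_3\> \oplus \<a_2,b_2\>.
 \]
 Every such plane is fixed by $g$. Hence, $\pi(gw) = g\pi(w) = \pi(w)$.
 But $gw = \<a_1-a_3\> \neq w$, which contradicts (H1).
\end{proof}

\section{Regular Sets of Minimal Size}

We can now prove the result of Ihringer and Rodgers.
By Lemma~\ref{lem:flat}, the size of $Y$ below is the smallest possible for a
nonempty set.

\begin{Theorem}[{\cite[Proposition~3.15]{IR}}]\label{thm:main}
 Suppose that a set $Y$ of $(q^{e+2}+1)(q^2+q+1)$ lines of $\cP$ satisfies
 $\chi_Y \in \<\bm{j}\> + V_{20}$. Then $e \geq 1$, and $Y$ is the disjoint
 union of two sets $Y_1$ and $Y_2$ with the following properties.
 \begin{enumerate}[(a)]
  \item No line of $Y_1$ meets a line of $Y_2$.
  \item Each plane contains $0$, $1$ or $q^2+q+1$ lines of $Y_1$.
        The planes of the last kind are pairwise disjoint, and $Y_1$ is the set
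        of their lines.
  \item Each plane contains $0$, $1$ or $q+1$ lines of $Y_2$.
        If $Y_2$ is nonempty, then it is a geometry of order $(q,q)$ without
        triangles, quadrangles or pentagons, and
        \[
         |Y_2| \geq (q^3+1)(q^2+q+1).
        \]
        If equality holds, then $\cP$ is $O(7,q)$, or $\Sp(6,q)$ with $q$ even,
        and $Y = Y_2$ is the line set of a naturally embedded split Cayley hexagon.
  \item If $e=1$, then $Y_2$ is empty or equality holds in (c).
        In particular, $Y_2$ is empty for $\Sp(6,q)$ with $q$ odd.
 \end{enumerate}
\end{Theorem}
\begin{proof}
 By Lemma~\ref{lem:flat}, $Y$ is flat. Define $Y_1$, $Y_2$ and $X$ as above.
 The full planes are components of $\Gamma$, which gives (a) and the second
 sentence of (b). The intersection numbers in (b) and (c) follow from
 Lemma~\ref{lem:planes}(b). We saw that $(X,Y_2)$ has order $(q,q)$ and that
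 $|X| = |Y_2|$, so Lemma~\ref{lem:planes}(c) and Lemma~\ref{lem:count} give (c)
 up to the case of equality. In that case $Y$ is hexagonal by
 Lemma~\ref{lem:count}, and Lemma~\ref{lem:hexagon} applies.

 If $Y_2$ is empty, then $e \geq 1$ by Lemma~\ref{lem:spread}. Otherwise,
 \[
  (q^3+1)\vartheta \leq |Y_2| \leq |Y| = (q^{e+2}+1)\vartheta,
 \]
 which shows both $e \geq 1$ and (d).
\end{proof}

Note that the statement printed in~\cite{IR} omits the value $0$ in (b) and the
condition that $Y_2$ is nonempty in (c). Both are needed, as $Y_1$ is empty for
a hexagon and $Y_2$ is empty for a spread. For a spread, Lemma~\ref{lem:spread}
shows that the value $0$ is absent from (b) precisely when $e=1$.

Our argument does not settle the following question from~\cite{IR}.

\begin{Question}
 Does every flat set in $U(7,q)$ or $O^-(8,q)$ come from a spread?
\end{Question}

\begin{thebibliography}{99}

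\bibitem{BD}
J.~Bamberg and N.~Durante.
Low dimensional models of the finite split Cayley hexagon.
In \emph{Theory and Applications of Finite Fields}, Contemp. Math. 579,
Amer. Math. Soc., 2012. arXiv:1201.4523.

\bibitem{BKLP}
J.~Bamberg, S.~Kelly, M.~Law, and T.~Penttila.
Tight sets and $m$-ovoids of finite polar spaces.
\emph{J. Combin. Theory Ser. A}, 114:1293--1314, 2007.

\bibitem{BCN}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
\emph{Distance-Regular Graphs}. Springer, 1989.

\bibitem{CK}
P.~J. Cameron and W.~M. Kantor.
$2$-transitive and antiflag transitive collineation groups of finite projective spaces.
\emph{J. Algebra}, 60:384--422, 1979.

\bibitem{CS}
H.~Cuypers and A.~Steinbach.
Near hexagons and triality.
\emph{Beitr\"age Algebra Geom.}, 45:569--580, 2004.

\bibitem{Eisfeld}
J.~Eisfeld.
The eigenspaces of the Bose--Mesner algebras of the association schemes
corresponding to projective spaces and polar spaces.
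\emph{Des. Codes Cryptogr.}, 17:129--150, 1999.

\bibitem{IR}
F.~Ihringer and M.~Rodgers.
Regular sets of lines in rank 3 polar spaces.
arXiv:2312.02397.

\bibitem{Kantor}
W.~M. Kantor.
Antiflag transitive collineation groups.
arXiv:1806.02203.

\bibitem{TVM}
J.~A. Thas and H.~Van Maldeghem.
Flat lax and weak lax embeddings of finite generalized hexagons.
\emph{European J. Combin.}, 19:733--751, 1998.

\bibitem{Tits}
J.~Tits.
Sur la trialit\'e et certains groupes qui s'en d\'eduisent.
\emph{Inst. Hautes \'Etudes Sci. Publ. Math.}, 2:13--60, 1959.

\bibitem{Vanhove}
F.~Vanhove.
\emph{Incidence Geometry from an Algebraic Graph Theory Point of View}.
PhD thesis, Ghent University, 2011.

\bibitem{VM}
H.~Van Maldeghem.
\emph{Generalized Polygons}. Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
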